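# A Weierstrass representation with arbitrary holomorphic data for translating solitons and singular minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known Weierstrass type formulas for translating solitons and singular minimal surfaces take as input a solution of a singular nonlinear PDE. We give a representation of whole discs whose input is an arbitrary pair of holomorphic functions, continuous up to the boundary, with no smallness assumption. The key is an a priori estimate for a conformally invariant cubic Dirac equation. By deforming the data we also construct complete immersed discs of prescribed mean curvature in any ball. This gives complete bounded translators, and it answers Choe's question by producing complete minimal surfaces in an open hemisphere of $\mathbb S^3$.

## 1. Introduction

A surface in $\mathbb R^3$ is *$\varphi$-minimal* if $\mathbf H=(\nabla\varphi)^\perp$, where $\mathbf H$ is the trace of the second fundamental form. Equivalently, it is minimal for the metric $e^\varphi\langle\cdot,\cdot\rangle$. Translating solitons (translators) correspond to $\varphi=z$, and singular minimal surfaces to $\varphi=\alpha\log z$.

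### Previous results

Martínez and Martínez-Triviño [MM] showed that, apart from vertical planes, these surfaces are locally given by
$$X_\zeta=\frac{2\,\overline G_\zeta}{\varphi'(z)(1-|G|^4)}\,\bigl(1-G^2,\ i(1+G^2),\ 2G\bigr),\tag{1}$$
where the Gauss map $G$ is a non-holomorphic solution of
$$G_{\zeta\bar\zeta}+\frac{2|G|^2\overline G\,G_\zeta G_{\bar\zeta}+2k\,G\,|G_{\bar\zeta}|^2}{1-|G|^4}=0 .\tag{2}$$
Here $k=1$ for translators and $k=1+2/\alpha$ for singular minimal surfaces. Earlier cases are due to Kokubu [Ko] ($k=0$) and Lee [Le] ($k=1$, $|G|<1$). The most general version I know is that of Martínez, Martínez-Triviño and dos Santos [MMS, §3], which treats weights $\varphi(z)$ with $\varphi'\ne0$.

These results recover a surface from a solution of an equation that is singular on $|G|=1$. Unlike the classical Weierstrass formula, they have no free data. The Björling problem [MM, Bu] has free data, but gives a surface only near a curve.

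### The new representation

Let $D$ be the unit disc and $\mathcal C=C(\bar D,\mathbb C^2)$, with the sup norm $\|\cdot\|$. Let $\mathcal O\subset\mathcal C$ be the subspace of pairs holomorphic in $D$. For $\psi=(a,b)$ put
$$\psi^*=(\bar b,-\bar a),\qquad q(\psi)=|b|^2-|a|^2,\qquad Q(\psi)=\tfrac12\bigl(a^2-b^2,\ i(a^2+b^2),\ 2ab\bigr),$$
$$I[\psi](\zeta)=2\operatorname{Re}\int_0^1Q(\psi(s\zeta))\,\zeta\,ds,\qquad Tf(\zeta)=\frac1\pi\int_D\frac{f(w)}{\zeta-w}\,dA(w).$$
A *disc* means a conformal immersion $X\in C^1(\bar D,\mathbb R^3)$ that is smooth in $D$.

Call a weight $\varphi(z)$ *admissible* if it is smooth and monotone on an interval $(z_*,\infty)$, $z_*\ge-\infty$, and $\varphi'$ is bounded near $+\infty$. This includes $z$ and $\alpha\log z$ for every real $\alpha$. The derivative $\varphi'$ may vanish.

Fix $c>z_*$. For $\psi\in\mathcal C$, let $X_\psi$ be the vertical translate of $I[\psi]$ whose height function $z_\psi$ has minimum $c$. Consider the equation
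$$\psi=h+\mathcal K(\psi),\qquad \mathcal K(\psi)=\tfrac14\,T\bigl(\varphi'(z_\psi)\,q(\psi)\,\psi^*\bigr).\tag{W}$$

**Theorem A.** *Let $\varphi$ be admissible and $c>z_*$.*

1. *For **every** $h\in\mathcal O$, equation (W) has a solution $\psi\in\mathcal C$. If $h\ne0$, then for each solution $X_\psi$ is a conformal $\varphi$-minimal immersion away from the zeros of $\psi$, and the zeros in $D$ are isolated.*
2. *Every $\varphi$-minimal disc with lowest height $c$ equals $X_\psi$ on all of $\bar D$, up to a horizontal translation, for a solution of (W). The pair $(\psi,h)$ is unique up to sign, and $h$ is the Cauchy integral of $\psi|_{\partial D}$.*
3. *The map $\psi\mapsto h$ from solutions onto $\mathcal O$ is proper. For each $h$ the solutions have total Leray–Schauder degree one.*
4. *For $h$ in an open dense subset of $\mathcal O$, all solutions give immersions of $\bar D$. For translators this subset can be chosen so that the number of solutions is finite and odd.*
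5. *For small $\|h\|$ the solution is unique, and the iteration $\psi\mapsto h+\mathcal K(\psi)$ starting at $0$ converges to it.*

For constant $\varphi$ we have $\psi=h$, and this is the classical Weierstrass representation. For the weights of [MM], the function $G=b/a$ satisfies (1) and (2) wherever they make sense (see §2). Thus Theorem A produces the input of [MM] from free data, on the whole disc, and nothing in it is singular at $|G|=1$. Part 2 also covers all discs for the weights of [MMS], since such a weight can be made admissible by changing it outside the height range of a given disc.

The representation is not a closed formula. In §6 we show that uniqueness for large $h$ fails for some admissible weights, and that properness fails without the bound on $\varphi'$.

### Complete bounded surfaces

Let $\Omega\subset\mathbb R^3$ be open and $\mathcal H\in C^\infty(\Omega\times\mathbb S^2)$. An *$\mathcal H$-disc* is a disc in $\Omega$ with $\mathbf H=\mathcal H(X,N)N$, where $N$ is the oriented unit normal. The choice $\mathcal H(p,N)=\langle\nabla\varphi(p),N\rangle$ gives $\varphi$-minimal discs for any smooth $\varphi$ on $\Omega$.

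**Theorem B.** *Every $\mathcal H$-disc is a uniform limit of continuous maps $X:\bar D\to\Omega$ whose restrictions to $D$ are complete smooth conformal immersions with $\mathbf H=\mathcal H(X,N)N$.*

**Corollary C.** *Every ball in $\mathbb R^3$ contains a complete immersed translator and a complete immersed self-shrinker. Every ball in $\{z>0\}$ contains a complete immersed singular minimal surface, for each $\alpha$. Every nonempty open subset of a locally conformally flat Riemannian $3$-manifold contains a complete immersed minimal surface. In particular, so does an open hemisphere of $\mathbb S^3$.*

For $\mathcal H=0$, complete bounded discs are due to Nadirashvili [Na], and Theorem B is known for all bordered Riemann surfaces [ADFL]. Complete bounded Bryant surfaces are also known; see [AF]. Those proofs use exact holomorphic representations, and I know of no such result for translators. Choe [Ch] asked whether an open hemisphere of $\mathbb S^3$ contains a complete immersed minimal surface. Bessa and Pessoa [BP] recently studied this question and gave obstructions in the stochastically complete case.

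Half-space theorems based on the Omori–Yau maximum principle are sometimes phrased for "complete" translators (compare [KP]). That principle holds for proper translators, but it does not follow from intrinsic completeness: it already fails on the product of Nadirashvili's surface with a line, which is a translator in $\mathbb R^4$. Our examples are not proper in $\mathbb R^3$.

### Borrowed ideas

The spinor description of surfaces in §2 is standard [KS, Ta]. For the analysis of general cubic Dirac equations see [CJW]. The weighted Cauchy kernels are of Berndtsson–Andersson type [BA]. In §5, the leading term of the deformation is the spinor ansatz of Alarcón and Forstnerič [AF]. Gaining length by high powers of $\zeta$ goes back to Jones [Jo], and the Pythagorean estimate to [Na]. The main new ingredients are Proposition 4 and the nonlinear correction in Lemma 5, whose size is controlled independently of the surface being deformed.

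## 2. Preliminaries

### Spinors

Put $\nu(\psi)=(2\operatorname{Re}\bar ab,\ 2\operatorname{Im}\bar ab,\ q(\psi))$ and $N(\psi)=\nu(\psi)/|\psi|^2$. Direct computation gives
$$Q\cdot Q=0,\qquad 2|Q|^2=|\psi|^4=|\nu|^2,\qquad Q\cdot\nu=0,\qquad dQ_\psi(\psi^*)=\nu(\psi).\tag{3}$$
So if $X_\zeta=Q(\psi)\neq0$, then $X$ is conformal, with length element $|\psi|^2|d\zeta|$ and oriented normal $N(\psi)$. Define
$$\mathcal F(p,\psi)=\tfrac14\,\mathcal H(p,N(\psi))\,|\psi|^2\psi^*,\qquad \mathcal F(p,0)=0 .$$
This map is $C^1$ and positively homogeneous of degree three in $\psi$. For a weight $\varphi(z)$ it equals $\frac14\varphi'(z)q(\psi)\psi^*$.

**Lemma 1.** *Let $\psi\in\mathcal C$ and let $X=p+I[\psi]$ take values in $\Omega$. Suppose that*
$$\psi_{\bar\zeta}=\mathcal F(X,\psi)\quad\text{weakly in }D.\tag{4}$$
*Then $X\in C^1(\bar D)$ and $X_\zeta=Q(\psi)$. On $D\setminus\{\psi=0\}$, $X$ is a smooth conformal immersion with $\mathbf H=\mathcal H(X,N)N$. If $\psi\not\equiv0$, its zeros in $D$ are isolated.*

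*Conversely, every $\mathcal H$-disc arises in this way from a nowhere zero $\psi$, unique up to sign, which we call its spinor.*

*Proof.* Write (4) as $\psi_{\bar\zeta}=U\psi^*$ with $U$ real and bounded. Then $\psi\in W^{1,s}_{\rm loc}$ for all finite $s$, and by (3), $Q(\psi)_{\bar\zeta}=U\nu(\psi)$ is real. Hence the continuous form $2\operatorname{Re}(Q(\psi)d\zeta)$ is closed, and $I[\psi]$ is its primitive. Elliptic bootstrapping gives smoothness where $\psi\neq0$. There
$$\mathbf H=4|\psi|^{-4}X_{\zeta\bar\zeta}=4U|\psi|^{-2}N=\mathcal H N.$$
The zeros are isolated by the Carleman similarity principle [MS, §2.3].

Conversely, $Q$ is a double covering of the punctured null cone by $\mathbb C^2\setminus\{0\}$. So $X_\zeta=Q(\psi)$ for a lift $\psi$ that is unique up to sign. We have $dQ_\psi(\psi_{\bar\zeta})=X_{\zeta\bar\zeta}=dQ_\psi(\mathcal F(X,\psi))$, and $dQ_\psi$ is injective. ∎

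For a weight $\varphi(z)$ and $G=b/a$, equation (4) gives $4G_{\bar\zeta}=\varphi'(z)\bar a^2(1-|G|^4)$. This yields (1). One more differentiation yields (2), with $k=1-2\varphi''/\varphi'^2$.

### Right inverses of $\partial_{\bar\zeta}$

We use the following classical facts [Ve, Ch. I], and write $\|\cdot\|_s$ for the $L^s(D)$ norm. We have $(Tf)_{\bar\zeta}=f$, and $T$ is bounded as a map
$$L^1\to L^{3/2},\qquad L^s\to W^{1,s}(D)\ \ (1<s<\infty),\qquad C^{0,1/2}(\bar D)\to C^{1,1/2}(\bar D).$$
In particular, $T$ maps $L^\infty$ boundedly to $C^{0,1/2}(\bar D)$, and it is compact on $C(\bar D)$ and on $C^1(\bar D)$.

For bounded scalar functions $f_1,f_2$,
$$\int_D(f_1Tf_2+f_2Tf_1)=0,\qquad Tf_1\cdot Tf_2=T(f_1Tf_2+f_2Tf_1).\tag{5}$$
The first identity follows from the antisymmetry of the kernel. In the second, the difference of the two sides is entire and vanishes at infinity.

We also need the operators
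$$T_\tau f(\zeta)=\frac1\pi\int_D\frac{e^{2\tau\bar w(\zeta-w)}}{\zeta-w}f(w)\,dA,\qquad Sf(\zeta)=\frac1\pi\int_D\frac{1-|w|^2}{(1-\bar w\zeta)(\zeta-w)}f(w)\,dA ,$$
where $\tau>0$, and the norm $\|f\|_{(\tau)}=\sup e^{-\tau|\zeta|^2}|f(\zeta)|$.

**Lemma 2.** *The operators $T_\tau,S:L^\infty\to C(\bar D)$ are compact right inverses of $\partial_{\bar\zeta}$, and $T_\tau f-Tf$ is entire. Moreover:*

*(a) $\|T_\tau f\|_{(\tau)}\le\sqrt{\pi/\tau}\,\|f\|_{(\tau)}$.*

*(b) If $|f(w)|\le|w|^n$ with $n\geq1$, then $|Sf|\le C_0/n$, where $C_0$ is an absolute constant.*

*Proof.* Both kernels are continuous off the diagonal and are $O(|\zeta-w|^{-1})$, which gives compactness. The first differs from $1/(\zeta-w)$ by an entire function of $\zeta$. The second differs from it by $\bar w/(1-\bar w\zeta)$, which is holomorphic in $D$.

(a) We have $2\operatorname{Re}\bar w(\zeta-w)+|w|^2=|\zeta|^2-|\zeta-w|^2$, and $\frac1\pi\int_{\mathbb C}e^{-\tau|u|^2}|u|^{-1}dA=\sqrt{\pi/\tau}$.

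(b) Put $t=1-|w|$, $t_0=1-|\zeta|$ and $\delta=|\zeta-w|$. Since $|1-\bar w\zeta|\ge\max(t,\delta)$, the integrand is at most
$$2t^{1/2}e^{-nt}\delta^{-3/2}\le2n^{-1/2}e^{-nt/2}\delta^{-3/2}.$$
On the circle $|w|=1-t$, let $\ell$ be arc length from a point nearest to $\zeta$. Then $\delta\ge\max(|t-t_0|,|\ell|/\pi)$, so $\int\delta^{-3/2}d\ell\le C|t-t_0|^{-1/2}$. Finally, splitting at $|t-t_0|=1/n$ gives $\int_0^1e^{-nt/2}|t-t_0|^{-1/2}dt\le6n^{-1/2}$. ∎

## 3. The a priori estimate

We start with a standard lemma on small potentials.

**Lemma 3.** *There are $\epsilon_0,C>0$ with the following property. Suppose $\psi\in L^3$, $h\in L^\infty$ and $\psi=h+T(U\psi^*)$, where $U=U'+U''$, $\|U'\|_2\le\epsilon_0$ and $U''\in L^\infty$. Then*
$$\|\psi\|_{12}\le C\bigl(\|h\|_\infty+\|U''\|_\infty\|\psi\|_3\bigr).$$

*Proof.* By the Hölder and Sobolev inequalities, for small $\epsilon_0$ the operator $J\chi=T(U'\chi^*)$ has norm at most $1/2$ on both $L^3$ and $L^{12}$. Hence $\psi=\sum_{m\geq0} J^m\bigl(h+T(U''\psi^*)\bigr)$. Now use that $T:L^3\to L^\infty$ is bounded. ∎

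**Proposition 4.** *For all $\Lambda,M>0$ there is $C(\Lambda,M)$ with the following property. Let $\mu$ be a real measurable function that does not change sign, with $|\mu|\le\Lambda$. Let $h\in\mathcal O$ with $\|h\|\le M$. Then every $\psi\in\mathcal C$ satisfying*
$$\psi=h+T(\mu\,q(\psi)\,\psi^*)\tag{6}$$
*has $\|\psi\|\le C(\Lambda,M)$.*

*Proof.* Changing the signs of $b$, $h_2$ and $\mu$ preserves (6), so assume $\mu\ge0$. Constants $C$ below depend only on $\Lambda$ and $M$. Write
$$q=q(\psi),\quad U=\mu q,\quad f=(f_1,f_2)=U\psi^*,\quad E=\int_D\mu q^2,\quad t=\|f\|_{6/5}.$$

**Step 1: two identities.** Since $a=h_1+Tf_1$ and $b=h_2+Tf_2$,
$$\mu q^2=bf_1+af_2=(h_2f_1+h_1f_2)+(f_1Tf_2+f_2Tf_1).$$
By (5),
$$E=\int_D(h_2f_1+h_1f_2),\tag{7}$$
$$ab=h_1h_2+h_1Tf_2+h_2Tf_1+T(\mu q^2-h_2f_1-h_1f_2).$$
These identities hold for all bounded $\psi$ and $h$ satisfying (6). They imply
$$E\le Ct,\qquad \|ab\|_{3/2}\le C(1+t).\tag{8}$$

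From $|\psi|^4=q^2+4|ab|^2$ and $U^2\le\Lambda\mu q^2$ we get
$$|f|\le|U|\bigl(|q|^{1/2}+|2ab|^{1/2}\bigr)\le C(\mu q^2)^{3/4}+C(\mu q^2)^{1/2}|ab|^{1/2}.$$
Estimate the first term in $L^{4/3}$. For the second, use Hölder's inequality with $\frac56=\frac12+\frac13$ and (8). The result is
$$t\le C\bigl(E^{3/4}+E^{1/2}(1+t)^{1/2}\bigr).\tag{9}$$

Now take any sequence $(\psi_j,h_j,\mu_j)$ satisfying the hypotheses. It suffices to show that $\|\psi_j\|$ is bounded along a subsequence, and we pass to subsequences freely. By Montel's theorem and dominated convergence, we may assume that $h_j$ converges in $L^6$ to a bounded map $h$.

**Step 2: $t_j$ is bounded.** Suppose $t_j\to\infty$. We may assume that $f_j/t_j\rightharpoonup F$ in $L^{6/5}$. By Rellich's theorem, we may also assume that $\psi_j/t_j\to\Psi:=TF$ in $L^2$ and almost everywhere. Here $\Psi\in W^{1,6/5}$ and $\Psi_{\bar\zeta}=F$. By (8), $\Psi_1\Psi_2=0$, so $|q(\Psi)|=|\Psi|^2$.

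We claim that $F=0$. Almost everywhere on $\{\Psi=0\}$ this holds because the derivatives of a Sobolev function vanish a.e. on its zero set. At almost every point of $\{\Psi\ne0\}$ we have, for large $j$,
$$\frac{|f_j|}{t_j}=\frac{\mu_jq_j^2}{t_j^2}\cdot\frac{|\psi_j/t_j|}{|q(\psi_j/t_j)|}.$$
The second factor tends to $1/|\Psi|$. By (8) the first tends to $0$ in $L^1$, hence a.e. along a subsequence. So $f_j/t_j\to0$ a.e. on $\{\Psi\neq0\}$, and the weak limit $F$ vanishes there too. This proves the claim.

Thus $f_j/t_j\rightharpoonup0$ in $L^{6/5}$, while $h_j$ converges strongly in $L^6$. By (7), $E_j=o(t_j)$. Then (9) gives $t_j=o(t_j)$, a contradiction.

**Step 3: no concentration.** It follows that $E_j$, $\|U_j\|_2$ and $\|\psi_j\|_3$ are bounded. We may assume that $\psi_j\to\psi$ in $L^2$, with $\psi\in L^3$, and that $\mu_j\to\mu$ weak-$*$ in $L^\infty$. Then $q_j\to q=q(\psi)$ in $L^1$. Consequently
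$$U_j\rightharpoonup U=\mu q\ \text{ in }L^2,\qquad f_j\rightharpoonup f=U\psi^*\ \text{ in }L^{6/5},$$
and the limit satisfies (6).

Any $L^2$ function is the sum of a bounded function and one of small $L^2$ norm, so Lemma 3 gives $\psi\in L^{12}$. Hence $|f|\le\Lambda|\psi|^3\in L^4$, and $\psi$ is bounded. Therefore (7) holds for the limit as well. Its right side passes to the limit, so $\int\mu_jq_j^2\to\int\mu q^2$. It follows that
$$\int\mu_j(q_j-q)^2=\int\mu_jq_j^2-2\int U_jq+\int\mu_jq^2\longrightarrow0 .$$

In the decomposition $U_j=\mu_j(q_j-q)+\mu_jq$, the first term therefore tends to $0$ in $L^2$, and the second is uniformly bounded. By Lemma 3, $\psi_j$ is bounded in $L^{12}$. So $f_j$ is bounded in $L^4$, and $\psi_j$ is bounded in $\mathcal C$. ∎

## 4. Proof of Theorem A

**Parts 1 and 3.** The map $\mathcal K:\mathcal C\to\mathcal C$ is continuous and compact. Since $z_\psi\ge c$, the function $\frac14\varphi'(z_\psi)$ has one sign and is bounded independently of $\psi$. So Proposition 4 bounds all solutions of
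$$\psi=s(h+\mathcal K(\psi)),\qquad 0\le s\le1.$$
By homotopy invariance, $\mathrm{id}-\mathcal K-h$ has Leray–Schauder degree one on large balls. In particular (W) is solvable. Every solution satisfies (4) and is nonzero if $h\neq0$, so Lemma 1 applies.

If $h_j\to h$, any corresponding solutions $\psi_j$ are bounded by Proposition 4. Then $\psi_j=h_j+\mathcal K(\psi_j)$ has a subsequence converging to a solution. This is properness.

**Part 2.** Let $\psi$ be the spinor from Lemma 1. Then $h=\psi-\mathcal K(\psi)$ is continuous on $\bar D$ and holomorphic in $D$. The function $\mathcal K(\psi)$ extends continuously to $\mathbb C$, is holomorphic outside $\bar D$, and vanishes at infinity. So its Cauchy integral vanishes in $D$, and $h$ is the Cauchy integral of $\psi$.

**Part 5.** We have $\mathcal K(0)=0$, and $\mathcal K$ has Lipschitz constant $O(s^2)$ on $\{\|\psi\|\le s\}$ as $s\to0$. Fix $s$ so that this constant is at most $1/2$. For $\|h\|\le s/2$, the contraction principle gives exactly one solution in that ball, and the iteration converges to it.

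If $h=0$, then (7) gives $E=0$, so $U=0$ and $\psi=0$. By properness, for small $\|h\|$ every solution lies in the ball.

**Part 4.** The solutions having a zero in $\bar D$ form a closed set. By properness, its image in $\mathcal O$ is closed. We must show that the complement of this image is dense.

We use the parametric form of the Sard–Smale theorem (see [MS, App. A]). Let $\Theta(x;h)$ be a $C^1$ map between open subsets of separable Banach spaces. Suppose that, at each zero, $d\Theta$ is onto and $\partial_x\Theta$ is Fredholm of index $\le0$. Then, for a residual set of $h$, $\partial_x\Theta$ is onto at every zero of $\Theta(\cdot\,;h)$. If the index is negative, there are no zeros for those $h$.

Let $\mathcal B=C^1(\bar D,\mathbb C^2)$ and $\mathcal O^1=\mathcal O\cap\mathcal B$, which is dense in $\mathcal O$. If $h\in\mathcal O^1$, every solution of (W) lies in $C^{0,1/2}$, and hence in $\mathcal B$, by the mapping properties of $T$. For $\psi\in\mathcal B$ and $y\in\mathbb R$ with $y+I_3[\psi]>z_*$, put
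$$\mathcal N(\psi,y)=\tfrac14\varphi'(y+I_3[\psi])\,q(\psi)\psi^*,$$
$$\Theta(\psi,y,\zeta_0;h)=\bigl(\psi-T\mathcal N(\psi,y)-h,\ \psi(\zeta_0)\bigr)\in\mathcal B\times\mathbb C^2 .$$
Here $h\in\mathcal O^1$, and $\zeta_0$ ranges either over $D$ or over $\partial D$. The map $\Theta$ is $C^1$. Its derivative in $(\psi,y,\zeta_0)$ is Fredholm, of real index $-1$ or $-2$ respectively.

Let $L=\partial_\psi\mathcal N$. To see that $d\Theta$ is onto, it suffices to find, for given $(g,v)\in\mathcal B\times\mathbb C^2$, an element $\chi\in\mathcal B$ with
$$\chi-TL\chi-g\in\mathcal O^1,\qquad\chi(\zeta_0)=v.\tag{10}$$
The operator $L$ extends to $\mathcal C$, preserves $C^{0,1/2}$, and satisfies $|L\chi(\zeta)|\le C\sup_{0\le s\le1}|\chi(s\zeta)|$. By Lemma 2(a), for large $\tau$ the operator $T_\tau L$ has norm at most $1/3$ with respect to $\|\cdot\|_{(\tau)}$.

For $u\in\mathcal B$ let $\chi_u=(1-T_\tau L)^{-1}u\in\mathcal C$. Then $\chi_u-TL\chi_u-u$ is entire, so $\chi_u\in\mathcal B$ by the same two regularity steps as above. In particular, $\chi_g$ satisfies the first condition in (10).

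Next take the entire function $u=v'e^{2\tau\bar\zeta_0(\zeta-\zeta_0)}$, with $v'\in\mathbb C^2$. Then $\|u\|_{(\tau)}=|v'|e^{-\tau|\zeta_0|^2}$ and $\|\chi_u-u\|_{(\tau)}\le\frac12\|u\|_{(\tau)}$. Hence $|\chi_u(\zeta_0)-v'|\le|v'|/2$, so the real-linear map $v'\mapsto\chi_u(\zeta_0)$ is invertible. Adding a suitable $\chi_u$ to $\chi_g$ solves (10). Thus, for a residual set of $h\in\mathcal O^1$, no solution of (W) has a zero in $\bar D$.

For translators, $\mathcal K$ is a polynomial map on $\mathcal C$. Apply the same theorem to $\psi-\mathcal K(\psi)-h$ on $\mathcal C\times\mathcal O$. The index is zero, and surjectivity follows from the construction of $\chi_g$. So the regular values are dense in $\mathcal O$, and they form an open set by properness. Over a regular value there are finitely many solutions, each of local degree $\pm1$. These degrees sum to one, so the number of solutions is odd. ∎

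## 5. Proofs of Theorem B and Corollary C

Multiply $\mathcal H$ by a cutoff function equal to $1$ near the image of the given disc. This does not affect sufficiently close approximations, so we may assume $\mathcal H\in C_c^\infty(\mathbb R^3\times\mathbb S^2)$. By homogeneity there is $\Lambda>0$ with
$$|\partial_\psi\mathcal F|\le\Lambda|\psi|^2,\qquad|\partial_p\mathcal F|\le\Lambda|\psi|^3.\tag{11}$$
Let $\operatorname{rad}X$ be the distance from $0$ to $\partial D$ in the metric induced by $X$.

**Lemma 5.** *There are $r_0,B>0$, depending only on $\Lambda$, with the following property. Let $X$ be an $\mathcal H$-disc with spinor $\psi$, let $P\in C(\bar D,\mathbb R^3)$, and let $0<r\le r_0$. Then for all large $n$ there are $\mathcal H$-discs $X_n$, with spinors $\psi_n\to\psi$ locally uniformly in $D$, such that*
$$\operatorname{rad}X_n\ge\operatorname{rad}X+\frac r{300},\qquad\|P+X_n-X\|\le\sqrt{\|P\|^2+3r^2}+Br^2 .$$

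*Proof.* Put $A=64\Lambda C_0$, $r_0=\min(1,1/(8A))$ and $\rho=|\zeta|$. The letter $K$ denotes positive constants depending only on $\Lambda$ and $\|\psi\|$. Terms $o(1)$ tend to $0$ uniformly as $n\to\infty$.

**Step 1: the direction.** There are a $\mathbb C^2$-valued polynomial $\eta$ and $\rho_0<1$ such that $|\eta|\le1$ on $\bar D$ and
$$|\eta|>\tfrac12,\qquad\det(\psi,\eta)\ne0,\qquad|P\times N(\eta)|<r\qquad\text{for }\rho_0\le\rho\le1.\tag{12}$$

To see this, approximate $P|_{\partial D}$ within $r/2$ by a nowhere zero loop $P'$. The map $N:\{|\eta|=3/4\}\to\mathbb S^2$ is the Hopf fibration. Its fibres are connected, so $P'/|P'|$ lifts to a loop $\eta$.

A complex function on a circle can be uniformly approximated by nowhere zero ones, and $\det(\psi,\psi^*)=-|\psi|^2\neq0$. So adding $\lambda\psi^*$ to $\eta$, for a suitable small function $\lambda$, achieves $\det(\psi,\eta)\neq0$ on $\partial D$.

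Finally, approximate $\eta$ by a trigonometric polynomial and multiply by a power of $\zeta$. This preserves (12) and $|\eta|<1$ on $\partial D$. The maximum principle and continuity give the claim.

**Step 2: solving the equation.** Put
$$\kappa=\sqrt{rn}\,\zeta^n\eta,\qquad\beta=\sqrt{rn}\,\rho^n,\qquad\gamma=n^{-1/4}e^{\tau\rho^2}.$$
The number $\tau$ will be fixed independently of $n$, and $n$ is taken so large that $\gamma\le1$. Consider the closed bounded convex set
$$\mathcal E=\{\xi\in\mathcal C:\ |\xi|\le Ar\beta\rho^n+\gamma\}.$$
For $\xi\in\mathcal E$ let
$$\chi=\kappa+\xi,\qquad Y=I[\psi+\chi]-I[\psi],\qquad R(\xi)=\mathcal F(X+Y,\psi+\chi)-\mathcal F(X,\psi).$$
Then $|\chi|\le2\beta+\gamma$. Integrating along a radius,
$$|Y|\le K\int_0^\rho(\beta^2+\beta+\gamma)\le K(\rho^n+\gamma).$$
By (11), $|R|\le2\Lambda|\chi|^3+K(|\chi|+|Y|)$. Therefore $|R|\le m_1+m_2+m_3$, where
$$m_1=64\Lambda\beta^3,\qquad m_2=K_1\sqrt n\,\rho^n,\qquad m_3=K_1\gamma,$$
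and $K_1>0$ depends only on $\Lambda$ and $\|\psi\|$. Fix $\tau=4\pi K_1^2$.

With $\theta_i=m_i/(m_1+m_2+m_3)$, define
$$\mathcal TR=\zeta^{2n}S(w^{-2n}\theta_1R)+S(\theta_2R)+T_\tau(\theta_3R).$$
Since $w^{-2n}\theta_1$ is bounded, $\mathcal T$ is a compact linear operator on $\mathcal C$, and $(\mathcal TR)_{\bar\zeta}=R$. For $R=R(\xi)$ we have $|\theta_iR|\le m_i$. By Lemma 2, the three terms are bounded respectively by
$$64\Lambda(rn)^{3/2}\frac{C_0}{n}\rho^{2n}=Ar\beta\rho^n,\qquad K_1C_0n^{-1/2},\qquad\gamma/2 .$$
For large $n$ the middle bound is at most $\gamma/2$. So $\xi\mapsto\mathcal TR(\xi)$ maps $\mathcal E$ into itself, and Schauder's theorem gives a fixed point $\xi$.

Set $\psi_n=\psi+\kappa+\xi$ and $X_n=X+Y=X(0)+I[\psi_n]$. Since $\kappa$ is holomorphic, the pair $(X_n,\psi_n)$ satisfies (4). Also $|\psi_n-\psi|\le2\beta+\gamma\to0$ locally uniformly in $D$.

**Step 3: no branch points.** On $\rho\le\rho_0$ we have $\psi_n\ne0$ for large $n$, by uniform convergence. Let $\rho\ge\rho_0$ and $M=\|\psi\|+1$. Where $\beta\ge8M$,
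$$|\psi_n|\ge\tfrac12\beta-\tfrac18\beta-M\ge\tfrac14\beta.\tag{13}$$
Where $\beta<8M$, we have $\rho^n<8M/\sqrt{rn}$, so $\xi=o(1)$. Since $\kappa$ is a multiple of $\eta$, at those points
$$|\psi_n|\ge|\det(\psi_n,\eta)|\ge|\det(\psi,\eta)|-o(1)>0.$$
By Lemma 1, $X_n$ is an $\mathcal H$-disc.

**Step 4: gain of length.** On the annulus $1-1/n\le\rho\le1$ we have $\beta\ge\sqrt{rn}/4\geq 8M$ for large $n$. By (13), $|\psi_n|^2\ge rn/256$ there. So every path crossing this annulus has length at least $r/256$.

For fixed $\rho_1<1$, the $X_n$-distance from $0$ to $\{\rho=\rho_1\}$ converges to the corresponding $X$-distance. The latter is at least $\operatorname{rad}X-\|\psi\|^2(1-\rho_1)$. Taking $\rho_1$ close to $1$, and then $n$ large, proves the first inequality of the lemma.

**Step 5: displacement.** Since $Q$ is quadratic, there are absolute constants $C,C'$ with
$$|Q(\psi_n)-Q(\psi)-Q(\kappa)|\le C\bigl(|\psi||\kappa|+|\psi||\xi|+|\kappa||\xi|+|\xi|^2\bigr)\le C'Ar\beta^2+K(\beta+\gamma).$$
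Now $\int_0^1\beta^2d\rho\le r/2$ and $\int_0^1(\beta+\gamma)d\rho=o(1)$. Hence $|Y-I[\kappa]|\le C'Ar^2+o(1)$. Moreover,
$$I[\kappa](\zeta)=r\operatorname{Re}\Bigl(\zeta^{2n+1}\int_0^12ns^{2n}Q(\eta(s\zeta))\,ds\Bigr)=V+o(1),\qquad V=r\operatorname{Re}\bigl(\zeta^{2n+1}Q(\eta(\zeta))\bigr).$$
We have $|V|\le r\rho^{2n}$, and $V\perp\nu(\eta)$ by (3). For $\rho\ge\rho_0$, (12) gives $|\langle P,V\rangle|\le r^2$. For $\rho\le\rho_0$ the same bound holds for large $n$, since $V=o(1)$ there. Thus $|P+V|^2\le\|P\|^2+3r^2$, and the second inequality follows with $B=C'A+1$. ∎

**Proof of Theorem B.** Let $X$ be an $\mathcal H$-disc and $\ell>0$. Apply Lemma 5 successively $m=\lceil300\ell/r\rceil$ times with the same $r$, each time taking $P$ to be the current disc minus $X$. This is possible because $r_0$ and $B$ do not depend on the disc. By induction, the resulting disc $\tilde X$ satisfies
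$$\operatorname{rad}\tilde X>\ell,\qquad\|\tilde X-X\|\le\sqrt{3m}\,r+Bmr^2.$$
The last bound tends to $0$ as $r\to0$. The spinor can also be changed as little as we like on any given compact subset of $D$.

Now start with the given disc $X^0$, its spinor $\psi^0$, a number $\epsilon>0$, and $s_0=1/2$. By the previous paragraph we can choose inductively $\mathcal H$-discs $X^j$, with spinors $\psi^j$, and radii $s_j\uparrow1$, such that:

- $\|X^j-X^{j-1}\|<2^{-j}\epsilon$;
- $|\psi^j-\psi^{j-1}|\le2^{-j-1}|\psi^{j-1}|$ on $\{|\zeta|\le s_{j-1}\}$;
- the $X^j$-distance from $0$ to $\{|\zeta|=s_j\}$ exceeds $j$.

Then $X^j\to X$ uniformly on $\bar D$, with $\|X-X^0\|<\epsilon$. Also $\psi^j\to\psi$ locally uniformly in $D$, and $|\psi|\ge\frac12|\psi^j|>0$ on $\{|\zeta|\le s_j\}$.

Equation (4) and the identity $X=X(0)+I[\psi]$ pass to the limit. By Lemma 1, applied on smaller discs, $X|_D$ is a smooth conformal immersion with the prescribed mean curvature. The $X$-distance from $0$ to $\{|\zeta|=s_j\}$ is at least $j/4$, so $X|_D$ is complete. ∎

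**Proof of Corollary C.** Let $p\in\Omega$. For small $\delta>0$, (11) shows that
$$\psi\mapsto(\delta,0)+T\mathcal F(p+I[\psi],\psi)$$
is a contraction of $\{\|\psi-(\delta,0)\|\le\delta/2\}$ into itself. Its fixed point has no zeros, and gives an $\mathcal H$-disc within distance $O(\delta^2)$ of $p$.

Apply Theorem B to this disc, with $\mathcal H=\langle\nabla\varphi,N\rangle$. Take $\varphi=z$ for translators, $\varphi=-|x|^2/4$ for self-shrinkers, and $\varphi=\alpha\log z$ for singular minimal surfaces. For a locally conformally flat manifold, write the metric in a chart as $e^\varphi\langle\cdot,\cdot\rangle$. The image of the resulting surface is relatively compact in the chart, so the surface is complete for that metric as well. ∎

## 6. Limits of Theorem A

Let $u$ be a smooth even function on $(-1,1)$ with $u(0)=0$, $u''>0$, and $u(s)\to\infty$ as $s\to1$. On the rotational graph $z=u(\sqrt{x^2+y^2})$, the quotient $\langle\mathbf H,N\rangle/N_3$ is a smooth positive function of $z\geq0$. Extend it to a smooth positive function $\varphi'$ on $\mathbb R$. The graph is then $\varphi$-minimal.

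Parametrize the cap of radius $s$ conformally by $\bar D$, with $\arg(x-iy)=\arg\zeta$. We have $a^2=(x-iy)_\zeta$ and $ab=z_\zeta$. So on $\partial D$ the function $a$ is constant and $b$ is a constant multiple of $\bar\zeta$. The holomorphic datum of the cap is therefore
$$h_s=\bigl(\sqrt{\lambda(s)},\,0\bigr),\qquad\lambda(s)=\frac s2\Bigl(1+\frac1{\sqrt{1+u'(s)^2}}\Bigr).$$
All the caps have lowest height $0$.

*Properness needs the bound on $\varphi'$.* As $s\to1$, the data $h_s$ converge while the caps become unbounded.

*Uniqueness can fail for large data.* Choose $u$ with $u'(3/4)$ small and $u'(4/5)$ large. Then $\lambda(0^+)=0<\lambda(4/5)<\lambda(3/4)$, so two different caps with $s\le4/5$ have the same datum. Changing $\varphi$ above the height $u(4/5)$ makes it admissible.

I do not know whether uniqueness holds for all data in the case of translators.
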